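\documentclass[numbers=enddot,12pt,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Invs}{\operatorname{Invs}}
\newcommand{\op}{^{\operatorname{op}}}
\newcommand{\va}{\overrightarrow{a}}
\newcommand{\vb}{\overrightarrow{b}}

\begin{document}

\title{A short proof of the Postnikov--Grinberg theorem on cycles of braid moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Braid moves turn the reduced expressions for an element of a Coxeter group
into a directed graph, whose arcs are colored by conjugacy classes of pairs of
generators. Postnikov and Grinberg showed that a cycle in this graph uses a
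color $c$ as often as the opposite color $c\op$, and that an even number of
its arcs have color in $\{c,c\op\}$. We obtain both statements at once by
splitting the arcs of the cycle into pairs. The proof uses no structure theory
of Coxeter groups: it needs only that the generators are involutions. A
separate short argument with roots extends the theorem to non-reduced
expressions, as Postnikov and Grinberg conjectured.
\end{abstract}

\section*{Introduction}

Fix an element $w$ of a Coxeter group $(W,S)$. An $(s,t)$\emph{-braid move}
rewrites $m_{s,t}$ consecutive letters $s,t,s,\ldots$ of an expression as
$t,s,t,\ldots$, where $m_{s,t}$ is the order of $st$. These moves are the arcs
of a directed graph $\mathcal{R}(w)$ on the reduced expressions for $w$. The
\emph{color} of an $(s,t)$-braid move is the class $[(s,t)]$ of the pair
$(s,t)$ under simultaneous conjugation. Bergeron, Ceballos and Labb\'e
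\cite[Theorem 3.1]{BCL} proved a parity theorem for the cycles of
$\mathcal{R}(w)$ by geometric means, for finite $W$ and a coarser coloring.
Postnikov and Grinberg \cite[Theorem 2.3]{PG} then proved, for every $W$, that
the colors $[(s,t)]$ and $[(t,s)]$ occur equally often on each cycle, and that
the arcs of these colors are even in number. Theirs is the only earlier proof
of this result (Theorem \ref{thm.main} below) that we know of.

This note gives a simpler one. As in \cite{PG}, we view a braid move as the
reversal of a block of consecutive entries in a word of reflections, and the
main task is to show that different blocks do not interfere. In \cite{PG},
this rests on a lemma about dihedral subgroups \cite[Lemma 4.3]{PG}, which is
derived from the theory of minimal coset representatives for parabolic
subgroups. Our observation is that \emph{for blocks on a common cycle, symmetry
does this job}. Walking along the cycle from one block to another that shares
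two entries with it, we find that the second contains the first. Walking on,
we find that the first contains the second. The arcs then fall into pairs, and
both parts of the theorem follow. Thus we need neither parabolic subgroups nor
roots, and we also dispense with the module-valued invariant of
\cite[\S 4]{PG} and with the separate parity computation of \cite[\S 5]{PG}.

The whole proof is in Sections \ref{sect.inv} and \ref{sect.proof}. Section
\ref{sect.open} is a supplement on non-reduced expressions.

\section{A motivating example}

Take $W=S_{5}$, with $s_{i}=(i\ \,i{+}1)$, and $w=s_{1}s_{2}s_{1}s_{4}$. This
is the example of \cite[\S 1]{PG}. Conjugating each letter of a reduced
expression for $w$ by the product of the letters before it yields an ordering
of the four transpositions
\[
\mathsf{P}=(1\ 2),\qquad\mathsf{Q}=(1\ 3),\qquad\mathsf{R}=(2\ 3),\qquad
\mathsf{X}=(4\ 5),
\]
called the inversion word. Here is a cycle through all eight reduced
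expressions. Each move leads to the next row, and the last leads back to the
first.
\[
\begin{array}{c|c|c|c|c}
& \text{expression} & \text{inversion word} & \text{move} &
\text{block reversed}\\\hline
1 & (s_{1},s_{2},s_{1},s_{4}) & \mathsf{PQRX} & (s_{1},s_{4}) & \mathsf{RX}\\
2 & (s_{1},s_{2},s_{4},s_{1}) & \mathsf{PQXR} & (s_{2},s_{4}) & \mathsf{QX}\\
3 & (s_{1},s_{4},s_{2},s_{1}) & \mathsf{PXQR} & (s_{1},s_{4}) & \mathsf{PX}\\
4 & (s_{4},s_{1},s_{2},s_{1}) & \mathsf{XPQR} & (s_{1},s_{2}) & \mathsf{PQR}\\
5 & (s_{4},s_{2},s_{1},s_{2}) & \mathsf{XRQP} & (s_{4},s_{2}) & \mathsf{XR}\\
6 & (s_{2},s_{4},s_{1},s_{2}) & \mathsf{RXQP} & (s_{4},s_{1}) & \mathsf{XQ}\\
7 & (s_{2},s_{1},s_{4},s_{2}) & \mathsf{RQXP} & (s_{4},s_{2}) & \mathsf{XP}\\
8 & (s_{2},s_{1},s_{2},s_{4}) & \mathsf{RQPX} & (s_{2},s_{1}) & \mathsf{RQP}
\end{array}
\]
For $i\leq4$, move $i+4$ restores the block that move $i$ reversed. The two
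moves need not involve the same generators: the $(s_{1},s_{4})$-move in row 1
is undone by the $(s_{4},s_{2})$-move in row 5. But these pairs are conjugate
to $(\mathsf{R},\mathsf{X})$ and $(\mathsf{X},\mathsf{R})$ respectively, so
the two colors are opposite. We shall see that every cycle admits such a
pairing.

\section{The theorem}

Let $W$ be a group generated by a set $S$ of elements of order $2$, and let
$m_{s,t}$ be the order of $st$ for $s,t\in S$. Every Coxeter group $(W,S)$ is
an example, and $(m_{s,t})$ is then its Coxeter matrix
\cite[\S 5.3]{Humphreys}. We assume nothing more until Section
\ref{sect.open}.

Put $\mathfrak{M}=\{(s,t)\in S\times S\mid s\neq t,\ m_{s,t}<\infty\}$. The
\emph{conjugates} of a pair $(u,v)\in W\times W$ are the pairs
$(quq^{-1},qvq^{-1})$ with $q\in W$. For $(s,t)\in\mathfrak{M}$, let $[(s,t)]$
be the set of its conjugates that lie in $\mathfrak{M}$. These sets are the
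\emph{colors}. The \emph{opposite} of the color $c=[(s,t)]$ is
$c\op=[(t,s)]$.

A \emph{word} is a finite sequence. Its \emph{subwords} are its subsequences,
and its \emph{factors} are its contiguous subsequences. We write
$\overline{\rho}$ for the word $\rho$ read backwards. An \emph{expression} for
$w\in W$ is a word with entries in $S$ and product $w$; the shortest ones are
called \emph{reduced}.

\begin{definition}
For $(s,t)\in\mathfrak{M}$, an $(s,t)$\emph{-braid move} replaces a factor
$(s,t,s,\ldots)$ of length $m_{s,t}$ in an expression by the word
$(t,s,t,\ldots)$ of the same length. It preserves the product. For $w\in W$,
the directed graph $\mathcal{R}(w)$ has the reduced expressions for $w$ as
vertices, and each $(s,t)$-braid move between them as an arc of color
$[(s,t)]$.
\end{definition}

By a \emph{cycle} we mean any closed directed walk. Its arcs are counted with
multiplicity.

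\begin{theorem}[Postnikov and Grinberg]
\label{thm.main}Let $w\in W$, let $C$ be a cycle in $\mathcal{R}(w)$, and let
$c$ be a color.
\begin{enumerate}
\item[\textbf{(a)}] The colors $c$ and $c\op$ occur on equally many arcs of
$C$.
\item[\textbf{(b)}] An even number of arcs of $C$ have their color in
$\{c,c\op\}$.
\end{enumerate}
\end{theorem}

\section{\label{sect.inv}Inversion words and progressions}

Tracking braid moves by the order of inversions is an established method; see
\cite[\S 4]{GL}, \cite[\S 1.2]{AD} and \cite[\S\S 2--3]{RR}. The two facts in
this section are not new either. Proposition \ref{prop.inv} is standard and
corresponds to \cite[Proposition 3.6]{PG}. Lemma \ref{lem.overlap} recasts, in
terms of cosets, the use of two consecutive entries in
\cite[Lemma 4.4 and proof of Theorem 4.2]{PG}. We prove both in full.

\begin{definition}
The \emph{inversion word} of an expression $\va=(a_{1},\ldots,a_{n})$ is
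\[
\Invs\va=(r_{1},\ldots,r_{n}),\qquad\text{where }
r_{i}=(a_{1}\cdots a_{i-1})\,a_{i}\,(a_{1}\cdots a_{i-1})^{-1}.
\]
A \emph{progression} is a word $(x,gx,\ldots,g^{m-1}x)$, where $x,g\in W$ and
$g$ has finite order $m\geq2$. We call $g$ its \emph{ratio}.
\end{definition}

Such a progression lists the coset $\langle g\rangle x$ without repetition.
Read backwards, it is a progression with ratio $g^{-1}$.

\begin{proposition}
\label{prop.inv}Let $\va$ be a reduced expression for $w$.
\begin{enumerate}
\item[\textbf{(a)}] The word $\Invs\va$ has no repeated entry.
\item[\textbf{(b)}] Suppose that an $(s,t)$-braid move turns $\va$ into $\vb$.
Then $\Invs\vb$ arises from $\Invs\va$ by reversing the factor $\rho$ that
occupies the positions of the move. This factor is a progression, and its
first and last entries form a pair conjugate to $(s,t)$.
\end{enumerate}
\end{proposition}

We call $\rho$ the \emph{block} of the move.

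\begin{proof}[Proof of Proposition \ref{prop.inv}]
\textbf{(a)} For $i<j$, the element $r_{i}r_{j}w$ is the product
$a_{1}\cdots a_{n}$ with $a_{i}$ and $a_{j}$ omitted. If $r_{i}=r_{j}$, then
this element is $w$, so $\va$ is not reduced.

\textbf{(b)} The entry $r_{i}$ depends only on $a_{i}$ and on the product
$a_{1}\cdots a_{i-1}$. Hence the entries outside the positions of the move do
not change. Let $q$ be the product of the letters preceding these positions,
and put $u=qsq^{-1}$, $v=qtq^{-1}$ and $g=uv$. Then $g$ has order $m=m_{s,t}$,
and $v=g^{-1}u=g^{m-1}u$. The entries in the positions of the move are, for
$i=0,1,\ldots,m-1$,
\[
q(st)^{i}sq^{-1}=g^{i}u\quad\text{in }\Invs\va,\qquad
q(ts)^{i}tq^{-1}=g^{-i}v=g^{m-1-i}u\quad\text{in }\Invs\vb.
\]
So $\rho$ is a progression from $u$ to $v$, and it is replaced by
$\overline{\rho}$.
\end{proof}

\begin{lemma}
\label{lem.overlap}Let $z$ be a word with no repeated entry. Let $\rho$ and
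$\sigma$ be progressions such that $\rho$ is a subword of $z$ and $\sigma$ is
a factor of $z$. If $\rho$ and $\sigma$ share at least two entries, then
$\rho$ is a subword of $\sigma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.overlap}]
Being a factor, $\sigma$ contains every entry of $z$ between two shared
entries. It therefore contains two consecutive entries $y$ and $gy$ of $\rho$,
where $g$ is the ratio of $\rho$. The entries of $\sigma$ form a right coset
of a subgroup $H$, and this coset must be $Hy$. From $gy\in Hy$ we get
$g\in H$. Hence $Hy$ contains $\langle g\rangle y$, the set of entries of
$\rho$. Both words inherit their order from $z$, so $\rho$ is a subword of
$\sigma$.
\end{proof}

\section{\label{sect.proof}The proof of Theorem \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Number the $k$ arcs of $C$ consecutively, with indices modulo $k$. Let $z_{i}$
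be the inversion word at the start of the $i$-th arc, and let $\rho_{i}$ be
the block of this arc. By Proposition \ref{prop.inv}, each $z_{i}$ has no
repeated entry, and $z_{i+1}$ arises from $z_{i}$ by reversing the factor
$\rho_{i}$. This changes the relative order of two entries exactly when both
lie in $\rho_{i}$.

\medskip
\textit{Claim 1:} For all $i$ and $j$, one of $\rho_{i}$ and
$\overline{\rho_{i}}$ is a subword of $z_{j}$.

\textit{Proof of Claim 1:} This holds for $j=i$, and we proceed around the
cycle. Suppose that $\rho\in\{\rho_{i},\overline{\rho_{i}}\}$ is a subword of
$z_{j}$. If $\rho$ shares at most one entry with $\rho_{j}$, then $\rho$ is
still a subword of $z_{j+1}$. Otherwise $\rho$ is a subword of $\rho_{j}$ by
Lemma \ref{lem.overlap}, so $\overline{\rho}$ is a subword of $z_{j+1}$.

\medskip
\textit{Claim 2:} If $\rho_{i}$ and $\rho_{j}$ share at least two entries,
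then $\rho_{j}\in\{\rho_{i},\overline{\rho_{i}}\}$.

\textit{Proof of Claim 2:} By Claim 1 and Lemma \ref{lem.overlap} (applied to
$z=z_{j}$), one of $\rho_{i}$ and $\overline{\rho_{i}}$ is a subword of
$\rho_{j}$. Exchanging $i$ and $j$, we see that $\rho_{j}$ is no longer than
$\rho_{i}$. So this subword is all of $\rho_{j}$.

\medskip
\textit{Claim 3:} For each $i$, the cycle has as many arcs with block
$\rho_{i}$ as with block $\overline{\rho_{i}}$.

\textit{Proof of Claim 3:} Let $u$ and $v$ be the first and last entries of
$\rho_{i}$. An arc with block $\rho_{i}$ moves $u$ from the left of $v$ to its
right. An arc with block $\overline{\rho_{i}}$ does the opposite. By Claim 2,
no other arc changes the relative order of $u$ and $v$. Hence the two kinds of
arcs alternate around the cycle.

\medskip
No block equals its own reversal. Thus, by Claim 3, we can split the arcs of
$C$ into pairs with mutually reversed blocks. Suppose that an $(s,t)$-braid
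move, with block running from $u$ to $v$, is paired with an $(s',t')$-braid
move. By Proposition \ref{prop.inv} \textbf{(b)}, the pair $(s,t)$ is
conjugate to $(u,v)$, and $(s',t')$ is conjugate to $(v,u)$. So paired arcs
have opposite colors. Each pair therefore contributes equally to the two
counts in \textbf{(a)}, and contributes $0$ or $2$ to the count in
\textbf{(b)}.
\end{proof}

\section{\label{sect.open}On the open questions}

Now let $(W,S)$ be a Coxeter group. Define $\mathcal{E}(w)$ like
$\mathcal{R}(w)$, but with all expressions for $w$ as vertices. The following
statement is the first of the two conjectures that close \cite{PG}.

\begin{theorem}[{\cite[Conjecture 6.1]{PG}}]
\label{thm.nonred}Both parts of Theorem \ref{thm.main} hold for every cycle
$C$ in $\mathcal{E}(w)$.
\end{theorem}

Inversion words may now have repeated entries, so Lemma \ref{lem.overlap} is
not available. We use the familiar root sequences instead (compare
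\cite[\S 3.1]{GL} and \cite[\S 5.2]{Denoncourt}). Recall that $W$ acts
linearly on the real vector space with basis $(\alpha_{s})_{s\in S}$ by
$s\alpha_{t}=\alpha_{t}+2\cos(\pi/m_{s,t})\,\alpha_{s}$. The vectors
$q\alpha_{s}$, for $q\in W$ and $s\in S$, are the \emph{roots}. We quote two
facts from \cite[\S 5.4 and \S 5.7]{Humphreys}:
\begin{enumerate}
\item[(R1)] The coordinates of a root are all nonnegative or all nonpositive.
\item[(R2)] The root $q\alpha_{s}$ determines the element $qsq^{-1}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm.nonred}]
The \emph{root sequence} of an expression $(a_{1},\ldots,a_{n})$ has the
entries $\eta_{i}=a_{1}\cdots a_{i-1}\alpha_{a_{i}}$. To an $(s,t)$-braid move
made after a prefix with product $q$, assign the \emph{label}
$(\gamma,\delta)=(q\alpha_{s},q\alpha_{t})$. The vectors $\gamma$ and $\delta$
are linearly independent. Put $m=m_{s,t}$ and $\theta=\pi/m$. Before the move,
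the roots in its positions are
\begin{equation}
\frac{\sin((i+1)\theta)\,\gamma+\sin(i\theta)\,\delta}{\sin\theta},\qquad
i=0,1,\ldots,m-1. \label{eq.roots}
\end{equation}
This follows by induction on $i$, for both orders of $s$ and $t$ at once, from
\[
s\bigl(\sin(i\theta)\,\alpha_{t}+\sin((i-1)\theta)\,\alpha_{s}\bigr)
=\sin((i+1)\theta)\,\alpha_{s}+\sin(i\theta)\,\alpha_{t}.
\]
The factor \eqref{eq.roots} starts with $\gamma$ and ends with $\delta$. Its
other entries lie in the relative interior of the cone
$K(\gamma,\delta)=\mathbb{R}_{\geq0}\gamma+\mathbb{R}_{\geq0}\delta$. The move
exchanges $\gamma$ and $\delta$ in \eqref{eq.roots}, which reverses this
factor, and it leaves the rest of the root sequence alone.

Fix a label $(\alpha,\beta)=(p\alpha_{s'},p\alpha_{t'})$. For each expression,
let $N$ be the number of pairs $i<j$ with $\eta_{i}=\alpha$ and
$\eta_{j}=\beta$. A move labeled $(\alpha,\beta)$ lowers $N$ by $1$, and a
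move labeled $(\beta,\alpha)$ raises $N$ by $1$.

No other move changes $N$. Indeed, suppose that a move labeled
$(\gamma,\delta)$ changes $N$. Then $\alpha$ and $\beta$ both occur in
\eqref{eq.roots}. Hence $K(\alpha,\beta)\subseteq K(\gamma,\delta)$, and the
two cones span the same plane. By (R1), applied to the root $p^{-1}\gamma$,
either $\gamma$ or $-\gamma$ lies in $K(\alpha,\beta)$. Since
$-\gamma\notin K(\gamma,\delta)$, we get $\gamma\in K(\alpha,\beta)$. Likewise
$\delta\in K(\alpha,\beta)$. The two cones are thus equal, so neither $\alpha$
nor $\beta$ is in the relative interior of $K(\gamma,\delta)$. This forces
$\{\alpha,\beta\}=\{\gamma,\delta\}$.

Since $N$ returns to its initial value along $C$, the labels $(\alpha,\beta)$
and $(\beta,\alpha)$ occur equally often. So the arcs of $C$ split into pairs
with mutually reversed labels. Paired arcs have opposite colors by (R2), and
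both parts follow as in Section \ref{sect.proof}.
\end{proof}

We do not know whether Theorem \ref{thm.nonred} has a proof that, like our
proof of Theorem \ref{thm.main}, uses only that the generators are
involutions. The second conjecture, on spin extensions
\cite[Conjecture 6.2]{PG}, is not treated here.

\end{document}
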